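\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\kv}{\mathbf{k}}
\newcommand{\aeff}{a_{\mathrm{eff}}}
\newcommand{\Aeff}{A_{\mathrm{eff}}}
\newcommand{\braket}[2]{\left\langle #1\,\middle|\,#2\right\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

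\begin{document}

\title{Feshbach Resonances as Eigenvalues: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carlone, Correggi, Finco and Teta on the existence, number and position of Feshbach resonances in a two-channel model. By eliminating the open channel, we express the effective scattering length through the resolvent of one self-adjoint operator, which does not depend on the control parameter. The theorem then follows from the min-max principle and the spectral theorem, under weaker assumptions on the potentials.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The interaction between ultra-cold atoms can be adjusted in the laboratory by means of a magnetic field. The field shifts the energy of a \emph{closed channel}, which carries bound states, relative to the \emph{open channel} in which the atoms collide. When a bound state is brought near the threshold of the open channel, the scattering length goes through a pole. This is a Feshbach resonance; see \cite{CGJT} for a review.

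The mechanism is described by the two coupled equations
\begin{equation}\label{eq:system}
(H_V-k^2)\varphi+W\xi=0,\qquad (H_U+\la-k^2)\xi+W\varphi=0.
\end{equation}
Here $H_V$ and $H_U$ are the Schr\"odinger operators of the open and of the closed channel, $W$ is the coupling, and $\la$ represents the field. One can eliminate either unknown. Eliminating $\xi$ produces the effective potential $-W(H_U+\la-k^2)^{-1}W$, which is nonlinear in $\la$ and singular at each bound state of $H_U$. Eliminating $\varphi$ produces, formally and at $k=0$,
\begin{equation}\label{eq:formal}
(L+\la)\,\xi=-W\phi_{V,0},\qquad L=H_U-WH_V^{-1}W,
\end{equation}
where $\phi_{V,0}$ is the zero-energy scattering solution of $H_V$. In this equation $\la$ is an ordinary spectral parameter.

Both eliminations belong to Feshbach's formal theory \cite{F1,F2}. The second one is familiar in atomic physics, usually with the closed channel reduced to one bound state, in which case $-WH_V^{-1}W$ gives the shift of the resonance; see, e.g., \cite[Sect.~2]{N}. Models with a one-dimensional closed channel have also been treated rigorously, in the study of metastable states; see \cite{CJN} and the references there.

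For the full model \eqref{eq:system}, existence and localization of the resonances were proved by Carlone, Correggi, Finco and Teta \cite[Thm.~2.1]{CCFT} (we use the numbering of the arXiv version). The low-energy behavior of the resolvent was then studied in \cite{CF}. Both papers eliminate the closed channel. The proof in \cite{CCFT}, which is the only one we know of, first uses the Agmon--Ikebe theory and an analysis of the embedded eigenvalues to construct the scattering solutions. It then follows the eigenvalue branches of a $\la$-dependent compact operator across its poles, and inverts the Lippmann--Schwinger equation near each resonance by the Schur--Grushin--Feshbach formula. A separate computation is needed at the bound state energies of $H_U$.

In this paper we prove the whole of that theorem from \eqref{eq:formal}, and none of those steps is required. The scattering length is a constant plus a matrix element of $(L+\la)^{-1}$, so its poles are simple and come from eigenvalues of $L$. These eigenvalues are counted and located by comparing $L$ with ordinary Schr\"odinger operators. The algebra behind \eqref{eq:formal} is not new. Our contribution is to justify it at threshold and to reduce the theorem to this comparison. No result of \cite{CCFT} or \cite{CF} is used in the proof.

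Section \ref{sec:main} contains the model and the statements. Section \ref{sec:notation} lists the textbook facts we use and proves one lemma on the open channel. The open channel is eliminated in Section \ref{sec:eigenfunctions}, and the theorem is proved in Section \ref{sec:Feshbach}.

\section{Main Results}
\label{sec:main}

All function spaces are over $\R^3$. We write $x=|\xv|$, $k=|\kv|$ and $\braket{f}{h}=\int\bar f h$, and we denote by $\BB$ the space of continuous functions vanishing at infinity. The Hamiltonian acts on $L^2\oplus L^2$ as
\[
\HH=\begin{pmatrix}H_V&W\\ W&H_U+\la\end{pmatrix},
\qquad H_Z:=-\Delta+Z,\qquad \la>0.
\]
We set $R_Z(z):=(H_Z-z)^{-1}$. For $z\geq0$, the symbols $R_0(z)$ and $R_V(z)$ denote limits from the upper half-plane.

\begin{assumption}\label{ass:pot}
The potentials are real, $U\in L^{3/2}\cap L^2$, and $V,W\in L^1\cap L^3$.
\end{assumption}

\begin{assumption}\label{ass:spec}
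We assume that
\begin{itemize}
\item[a)] the negative spectrum of $H_U$ consists of $N\geq1$ simple eigenvalues $E_0<\dots<E_{N-1}$;
\item[b)] $H_V\geq0$, and zero is neither an eigenvalue nor a resonance of $H_V$; that is, $I+|V|^{1/2}R_0(0)V^{1/2}$ is injective on $L^2$, where $V^{1/2}:=\operatorname{sgn}(V)|V|^{1/2}$;
\item[c)] $W\neq0$ almost everywhere.
\end{itemize}
\end{assumption}

These conditions follow from those of \cite{CCFT}. There $U,V,W$ belong to $L^2$ and decay like $x^{-2-\delta}$, $x^{-4-\delta}$, $x^{-3-\delta}$ respectively, for some $\delta>0$, and $V,W\in L^3$. This implies Assumption \ref{ass:pot}. Points a) and b) are the same as in \cite{CCFT}. Point c) follows from their hypothesis $\ker(R_V^{1/2}(0)W)=\{0\}$, because any $L^2$ function supported in $\{W=0\}$ lies in that kernel.

Let $\phi_{0,\kv}(\xv):=e^{i\kv\cdot\xv}$, and let $\phi_{V,\kv}$ be the bounded solution of the Lippmann--Schwinger (LS) equation
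\begin{equation}\label{eq:ls}
\phi_{V,\kv}=\phi_{0,\kv}-R_0(k^2)V\phi_{V,\kv}.
\end{equation}
The scattering amplitude and the scattering length of $V$ are, with the sign convention of \cite{CCFT},
\[
A_V(\kv,\kv'):=-\tfrac1{4\pi}\braket{\phi_{0,\kv'}}{V\phi_{V,\kv}},\quad |\kv'|=k,
\qquad a_V:=\lim_{k\to0}A_V(\kv,\kv').
\]
Lemma \ref{lem:open} shows that these objects and $R_V(k^2)$ exist for small $k$. For $k^2-\la\notin\sigma(H_U)$, the \emph{effective LS equation} is
\begin{equation}\label{eq:els}
\varphi_\kv-R_V(k^2)WR_U(k^2-\la)W\varphi_\kv=\phi_{V,\kv},
\qquad \varphi_\kv-\phi_{V,\kv}\in\BB,
\end{equation}
and the effective scattering amplitude is
\begin{equation}\label{eq:amp}
\Aeff(\kv,\kv';\la):=A_V(\kv,\kv')
+\tfrac1{4\pi}\braket{\phi_{V,\kv'}}{WR_U(k^2-\la)W\varphi_\kv}.
\end{equation}

\begin{definition}[Effective scattering length and critical values]
\mbox{}\\
If \eqref{eq:els} has a unique solution for all small $k>0$, we set
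\[
\aeff(\la):=\lim_{k\to0}\Aeff(\kv,\kv';\la),
\]
provided the limit exists. A number $\la>0$, different from $|E_0|,\dots,|E_{N-1}|$, is a \emph{critical value} if
\[
\NN_\la:=\big\{\eta\in\BB:\ \eta=R_V(0)WR_U(-\la)W\eta\big\}\neq\{0\}.
\]
\end{definition}

Both notions are governed by the following objects, none of which depends on $\la$:
\begin{equation}\label{eq:L}
G:=WR_V(0)W,\qquad L:=H_U-G,\qquad g:=W\phi_{V,0}.
\end{equation}

\begin{proposition}[Resolvent formula]\label{pro:formula}
\mbox{}\\
Under Assumptions \ref{ass:pot} and \ref{ass:spec}, $L$ is self-adjoint on $H^2$ and $g\in L^2$. Let $\la>0$.
\begin{itemize}
\item[a)] If $-\la\notin\sigma(L)$, then $\aeff(\la)$ exists and
\begin{equation}\label{eq:formula}
\aeff(\la)=a_V+\tfrac1{4\pi}\braket{g}{(L+\la)^{-1}g}.
\end{equation}
\item[b)] If $-\la\notin\sigma(H_U)$, then $\eta\mapsto R_U(-\la)W\eta$ is a linear bijection from $\NN_\la$ onto $\ker(L+\la)$.
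\end{itemize}
\end{proposition}

\begin{theorem}[Feshbach resonances]\label{thm:main}
\mbox{}\\
Under Assumptions \ref{ass:pot} and \ref{ass:spec}, the following statements hold.
\begin{enumerate}[(i)]
\item There are finitely many critical values, and at least one of them lies in $(|E_0|,+\infty)$. The function $\aeff$ exists and is continuous on $(0,+\infty)$ outside a finite set.
\item There is $\delta_0>0$, depending only on $U$ and $V$, with the following property. If $\|W\|_3\leq\delta_0$, the half-line $[|E_{N-1}|,+\infty)$ contains exactly $N$ critical values, and they satisfy
\begin{equation}\label{eq:order}
\la_0>|E_0|>\la_1>|E_1|>\dots>\la_{N-1}>|E_{N-1}|.
\end{equation}
At every other point of this half-line, including the points $|E_j|$, the function $\aeff$ exists and is continuous.
\item At every critical value $\la_*$, whatever the size of $W$,
\begin{equation}\label{eq:pole}
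\aeff(\la)=\frac{c_*}{\la-\la_*}+\OO(1),\qquad\text{as }\la\to\la_*,
\end{equation}
with $c_*\geq0$. Moreover, $c_*\neq0$ if and only if
\begin{equation}\label{eq:resonant}
\braket{\phi_{V,0}}{WR_U(-\la_*)W\eta}\neq0\qquad\text{for some }\eta\in\NN_{\la_*}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{CCFT}]
\mbox{}\\
Parts (i) and (ii) of \cite[Thm.~2.1]{CCFT} follow from the corresponding parts above, each combined with (iii). In \cite{CCFT} the inequality in \eqref{eq:resonant} is required of every nonzero $\eta\in\NN_{\la_*}$, while here one such $\eta$ is enough. There the limit $k\to0$ is taken with $k^2$ outside the countable set of eigenvalues of $\HH$. We prove that the unrestricted limit exists, so the two definitions agree.
\end{remark}

\begin{remark}[Separable potentials]
\mbox{}\\
In the solvable model of \cite[Sect.~3]{CCFT}, $W$ is replaced by $|w\rangle\langle w|$. Then $L=H_U-\beta|w\rangle\langle w|$, with $\beta=\braket{w}{R_V(0)w}$, is a rank-one perturbation of $H_U$. With $F(\la)=\braket{w}{R_U(-\la)w}$, formula \eqref{eq:formula} becomes
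\[
\aeff(\la)=a_V+\frac{|\braket{w}{\phi_{V,0}}|^2}{4\pi}\,\frac{F(\la)}{1-\beta F(\la)},
\]
in agreement with the expression computed there.
\end{remark}

We also recover \cite[Cor.~2.1]{CCFT}.

\begin{corollary}[Zero-energy equation]\label{cor:zero}
\mbox{}\\
If $\la$ is a critical value, then $\HH\Psi=0$ has a nonzero distributional solution.
\end{corollary}

\section{Notation and Technical Lemmas}
\label{sec:notation}

Set $X:=L^1\cap L^2\subset L^{6/5}$, and recall that $H^2\subset L^6\cap\BB$. By H\"older's inequality, multiplication by $V$ or by $W$ is bounded
\begin{equation}\label{eq:holder}
\text{from }L^6\text{ to }X,\qquad
\text{from }L^\infty\text{ to }X,\qquad
\text{from }L^2\text{ to }L^1\cap L^{6/5}.
\end{equation}
We use three standard results.
\begin{itemize}
\item \emph{Hardy--Littlewood--Sobolev (HLS) inequality} \cite[Thm.~4.3]{LL}. One has
\[
\|x^{-1}*h\|_6\leq C\|h\|_{6/5},\qquad
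\iint\frac{|Z(\xv)||Z(\yv)|}{|\xv-\yv|^2}\,d\xv\,d\yv\leq C\|Z\|_{3/2}^2.
\]
\item \emph{Birman--Schwinger bound} \cite[Thms.~XIII.10 and XIII.15]{RS4}. For real $Z\in L^{3/2}\cap L^2$, the operator $H_Z$ is self-adjoint on $H^2$, and its negative spectrum consists of finitely many eigenvalues of finite multiplicity.
\item \emph{Min-max principle} \cite[Sect.~4.5]{D}. For $A$ self-adjoint on $H^2$ and bounded below, let
\[
\mu_j(A):=\inf_{\substack{M\subset H^2\\ \dim M=j+1}}\ \max_{\substack{f\in M\\ \|f\|_2=1}}\braket{f}{Af},\qquad j\geq0.
\]
Then $\mu_m(A)\geq0$ if and only if the spectral subspace of $A$ for $(-\infty,0)$ has dimension at most $m$. In that case the negative eigenvalues of $A$, repeated according to multiplicity, are the negative terms of the nondecreasing sequence $\mu_j(A)$.
\end{itemize}

The next lemma concerns the open channel alone. It is a variant of classical threshold theory \cite{JK,JN}, with Lebesgue spaces in place of weighted spaces, in the spirit of \cite{GS}. We prove it in full.

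\begin{lemma}[The open channel at low energy]\label{lem:open}
\mbox{}\\
There are $k_0,C_V>0$, depending only on $V$, such that for $0\leq k\leq k_0$:
\begin{itemize}
\item[a)] $R_V(k^2)$ maps $X$ into $\BB$, and it extends to $L^{6/5}$ with $\|R_V(k^2)h\|_6\leq C_V\|h\|_{6/5}$;
\item[b)] $\braket{h}{R_V(0)h}>0$ for every nonzero $h\in X$;
\item[c)] $G_k:=WR_V(k^2)W$ is bounded on $L^2$, and $\|G_k-G\|\to0$ as $k\to0$;
\item[d)] equation \eqref{eq:ls} has a unique bounded solution, which is continuous. As $k\to0$, $W\phi_{V,\kv}\to g$ in $L^2$, and $A_V(\kv,\kv')$ has a finite limit $a_V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ and $q$ range over the closed first quadrant of the complex plane. The operator $R_0(k^2)$ is the convolution with $\gamma_k:=e^{ikx}/(4\pi x)$. We have $|\gamma_k|\leq\gamma_0$ and $|\gamma_k-\gamma_q|\leq\min\{|k-q|,2/x\}$. By scaling, the $L^6$ norm of this minimum is $C|k-q|^{1/2}$. The HLS and Young inequalities therefore give
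\begin{equation}\label{eq:free}
\|R_0(k^2)h\|_6\leq C\|h\|_{6/5},\qquad
\big\|\big(R_0(k^2)-R_0(q^2)\big)h\big\|_6\leq C|k-q|^{1/2}\|h\|_1.
\end{equation}
Also $R_0(k^2)X\subset\BB$. Indeed, $\gamma_k\in L^2+L^6$ and $X\subset L^2\cap L^{6/5}$, and the convolution of functions in dual spaces $L^p$, $L^{p'}$ with $1<p<\infty$ lies in $\BB$.

Consider the bounded operators $S:=|V|^{1/2}\colon L^6\to L^2$ and $T:=R_0(0)V^{1/2}\colon L^2\to L^6$. By HLS, $ST$ is Hilbert--Schmidt. Hence $I+ST$ is invertible, by Assumption \ref{ass:spec}\,b) and the Fredholm alternative. It follows that $I+R_0(0)V=I+TS$ is invertible on $L^6$, with inverse $I-T(I+ST)^{-1}S$. By \eqref{eq:holder} and \eqref{eq:free}, $R_0(k^2)V$ is norm continuous in $k$ as an operator on $L^6$. So, for some $k_0>0$, the inverse of $I+R_0(k^2)V$ exists and is norm continuous for $|k|\leq k_0$.

For such $k$ with $k^2\notin[0,+\infty)$, and for $h\in X$, the resolvent identity gives
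\begin{equation}\label{eq:RV}
R_V(k^2)h=\big(I+R_0(k^2)V\big)^{-1}R_0(k^2)h.
\end{equation}
By \eqref{eq:free}, the operator on the right is uniformly bounded from $L^{6/5}$ to $L^6$ for $|k|\leq k_0$. It is also norm continuous in $k$ as a map from $L^1\cap L^{6/5}$ to $L^6$. Thus the boundary values at $0\leq k\leq k_0$ exist and are given by \eqref{eq:RV}. The four claims now follow.

a) The bound has just been proved. If $h\in X$, then $u:=R_V(k^2)h\in L^6$ satisfies
\begin{equation}\label{eq:u}
u=R_0(k^2)(h-Vu),
\end{equation}
and $h-Vu\in X$ by \eqref{eq:holder}. Hence $u\in\BB$.

b) Since $H_V\geq0$,
\[
\braket{h}{R_V(0)h}=\lim_{\kappa\to0^+}\braket{h}{R_V(-\kappa^2)h}\geq\braket{h}{R_V(-1)h}>0.
\]

c) This follows from the norm continuity of \eqref{eq:RV}, since $W$ maps $L^2$ to $L^1\cap L^{6/5}$ and $L^6$ to $L^2$.

d) If $\phi_{V,\kv}$ is a bounded solution of \eqref{eq:ls}, then $\phi_{V,\kv}-\phi_{0,\kv}\in L^6$, and \eqref{eq:RV} forces
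\[
\phi_{V,\kv}=\phi_{0,\kv}-R_V(k^2)V\phi_{0,\kv}.
\]
Conversely, this function solves \eqref{eq:ls}, and it is bounded and continuous by a). As $k\to0$, $\phi_{0,\kv}\to1$ pointwise and boundedly. So $V\phi_{0,\kv}\to V$ in $X$, and $R_V(k^2)V\phi_{0,\kv}\to R_V(0)V$ in $L^6$. By \eqref{eq:holder} and dominated convergence, $W\phi_{V,\kv}\to g$ in $L^2$ and $V\phi_{V,\kv}\to V\phi_{V,0}$ in $L^1$. In particular $A_V(\kv,\kv')\to-\frac1{4\pi}\int V\phi_{V,0}$.
\end{proof}

\section{Generalized Eigenfunctions}
\label{sec:eigenfunctions}

The following lemma handles the effective LS equation and its homogeneous version together.

\begin{lemma}[Elimination of the open channel]\label{lem:elim}
\mbox{}\\
Let $0\leq k\leq k_0$ and $k^2-\la\notin\sigma(H_U)$, and let $\phi$ be bounded and continuous. Then $\varphi\mapsto f:=R_U(k^2-\la)W\varphi$ is a bijection from the solutions $\varphi\in\phi+\BB$ of
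\begin{equation}\label{eq:open}
\varphi-R_V(k^2)WR_U(k^2-\la)W\varphi=\phi
\end{equation}
onto the solutions $f\in H^2$ of
\begin{equation}\label{eq:closed}
(H_U-G_k+\la-k^2)f=W\phi.
\end{equation}
\end{lemma}

\begin{proof}
Consider, for $(\varphi,f)\in(\phi+\BB)\times H^2$, the system
\begin{equation}\label{eq:pair}
\varphi=\phi+R_V(k^2)Wf,\qquad (H_U+\la-k^2)f=W\varphi.
\end{equation}
Given $\varphi\in\phi+\BB$, we have $W\varphi\in L^2$, so the second equation determines $f\in H^2$. The first equation then becomes \eqref{eq:open}. Given $f\in H^2$, we have $Wf\in X$, so the first equation determines $\varphi\in\phi+\BB$, by Lemma \ref{lem:open}\,a). The second equation then becomes \eqref{eq:closed}. Both sets of solutions are thus in bijection with the solutions of \eqref{eq:pair}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:formula}]
If $f\in H^2$ is nonzero, then $Wf\in X$ is nonzero by Assumption \ref{ass:spec}\,c). Lemma \ref{lem:open}\,a) and b) give
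\begin{equation}\label{eq:G}
0<\braket{f}{Gf}\leq C_V\|Wf\|_{6/5}^2.
\end{equation}
Since $H^2$ is dense, the bounded operator $G$ is nonnegative, hence self-adjoint. So $L$ is self-adjoint on $H^2$ and bounded below. Moreover $g\in L^2$, because $\phi_{V,0}$ is bounded. Point b) is Lemma \ref{lem:elim} with $k=0$ and $\phi=0$.

To prove a), let $-\la\notin\sigma(L)$. For all small $k>0$ we have $k^2-\la\notin\sigma(H_U)$, even if $\la=|E_j|$, because the negative spectrum of $H_U$ is finite. Write
\[
H_U-G_k+\la-k^2=(L+\la)+(G-G_k-k^2).
\]
The last bracket tends to zero in norm by Lemma \ref{lem:open}\,c). By the Neumann series, the left-hand side is invertible for small $k$, and its inverse converges in norm to $(L+\la)^{-1}$. Lemma \ref{lem:elim} with $\phi=\phi_{V,\kv}$ now shows that \eqref{eq:els} has a unique solution, and that \eqref{eq:amp} reads
\[
\Aeff(\kv,\kv';\la)=A_V(\kv,\kv')
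+\tfrac1{4\pi}\braket{W\phi_{V,\kv'}}{(H_U-G_k+\la-k^2)^{-1}W\phi_{V,\kv}}.
\]
Letting $k\to0$ and using Lemma \ref{lem:open}\,d), we obtain \eqref{eq:formula}.
\end{proof}

\section{Feshbach Resonances}
\label{sec:Feshbach}

It remains to locate the negative spectrum of $L$. Two ways of applying H\"older's inequality give
\[
\|Wf\|_{6/5}^2\leq\|W\|_{3/2}\int|W||f|^2,\qquad
\|Wf\|_{6/5}^2\leq\|W\|_3^2\,\|f\|_2^2.
\]
Inserted in \eqref{eq:G}, they yield the following inequalities between quadratic forms on $H^2$:
\begin{equation}\label{eq:compare}
L\geq H_U-C_V\|W\|_{3/2}\,|W|,\qquad L\geq H_U-C_V\|W\|_3^2.
\end{equation}
A bound equivalent to the second one also appears in \cite[proof of Prop.~6.1]{CCFT}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality in \eqref{eq:compare} bounds $L$ from below by a Schr\"odinger operator with potential in $L^{3/2}\cap L^2$. By the Birman--Schwinger bound and the min-max principle, $\mu_m(L)\geq0$ for some $m$. Hence
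\[
\Lambda:=\{\la>0:\ -\la\in\sigma(L)\}=\{-\mu_j(L):\ \mu_j(L)<0\}
\]
is finite, and $-\la$ is an isolated eigenvalue of $L$ for each $\la\in\Lambda$. By Proposition \ref{pro:formula}, $\aeff$ exists and is continuous on $(0,+\infty)\setminus\Lambda$, and the critical values are exactly the points of $\Lambda$ other than $|E_0|,\dots,|E_{N-1}|$.

For $0\leq j<N$, let $M_j$ be the span of the first $j+1$ eigenfunctions of $H_U$. By \eqref{eq:G}, $\braket{f}{Lf}<\braket{f}{H_Uf}\leq E_j$ on the unit sphere of $M_j$, which is compact. Therefore
\begin{equation}\label{eq:upper}
\mu_j(L)<E_j,\qquad 0\leq j\leq N-1.
\end{equation}

\emph{Part (i).} By \eqref{eq:upper}, $\la_0:=-\mu_0(L)$ belongs to $\Lambda$ and exceeds $|E_0|$, so it is a critical value. The other claims follow from the finiteness of $\Lambda$.

\emph{Part (ii).} Put $E_N:=0$, and choose $\delta_0>0$ such that
\[
C_V\delta_0^2<\min_{1\leq j\leq N}(E_j-E_{j-1}).
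\]
Let $\|W\|_3\leq\delta_0$. Since $\mu_j(H_U)\geq E_j$ for $0\leq j\leq N$, the second inequality in \eqref{eq:compare} gives
\[
\mu_j(L)\geq E_j-C_V\delta_0^2>E_{j-1},\qquad 1\leq j\leq N.
\]
Together with \eqref{eq:upper}, this says that
\[
\mu_0(L)<E_0<\mu_1(L)<E_1<\dots<\mu_{N-1}(L)<E_{N-1}<\mu_N(L).
\]
Thus $\Lambda\cap[|E_{N-1}|,+\infty)$ consists of the $N$ numbers $\la_j:=-\mu_j(L)$, $0\leq j<N$, and they satisfy \eqref{eq:order}. None of them equals any $|E_i|$, so all of them are critical values. All other points of the half-line lie outside $\Lambda$, so $\aeff$ exists and is continuous there.

\emph{Part (iii).} Let $P$ be the orthogonal projection onto $\ker(L+\la_*)$. Since $-\la_*$ is an isolated eigenvalue of the self-adjoint operator $L$, the spectral theorem gives
\[
(L+\la)^{-1}=\frac{P}{\la-\la_*}+\OO(1),\qquad\text{as }\la\to\la_*.
\]
By \eqref{eq:formula}, the expansion \eqref{eq:pole} holds with
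\[
c_*=\tfrac1{4\pi}\|Pg\|_2^2.
\]
The scalar product in \eqref{eq:resonant} equals $\braket{g}{f}$, where $f=R_U(-\la_*)W\eta$. By Proposition \ref{pro:formula}\,b), $f$ runs over the range of $P$ as $\eta$ runs over $\NN_{\la_*}$. Hence \eqref{eq:resonant} holds if and only if $Pg\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
Take a nonzero $\eta\in\NN_\la$ and set $f:=R_U(-\la)W\eta$. Then $(H_U+\la)f=W\eta$. Moreover $\eta=R_V(0)Wf$, so \eqref{eq:u} gives $(-\Delta+V)\eta=Wf$ in the sense of distributions. Hence $\Psi=(\eta,-f)$ solves $\HH\Psi=0$.
\end{proof}

\end{document}
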